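\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal{F}}

\title{The Price of Connectivity for Vertex Cover:\\ All Thresholds and All Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The price of connectivity of a graph is the ratio of its connected vertex cover number $\tau_c$ to its vertex cover number $\tau$. It always lies in $[1,2)$. For $t\le 3/2$, Camby, Cardinal, Fiorini and Schaudt described by forbidden induced subgraphs the graphs in which every induced subgraph has ratio at most $t$. We give such a description for every $t<2$, with an explicit finite list in each case. As a consequence we determine all critical and all strongly critical graphs for the ratio.

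These results follow from a sharper bound. If $k\ge2$ and every induced subgraph of a connected graph has ratio at most $2-1/k$, then the graph satisfies $\tau_c\le 2\tau-\lceil(\tau-1)/(k-1)\rceil$, the only exception being the $7$-cycle for $k=2$. This is best possible for all $k\ge2$ and $\tau\ge2$.

Finally, the classes can be recognized in polynomial time for each fixed $t$, while recognition is coNP-complete when $t$ is part of the input.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is a \emph{vertex cover} if it meets every edge, and $\tau(G)$ is the least size of such a set. When $G$ is connected, a \emph{connected vertex cover} is a vertex cover that induces a connected subgraph, and $\tau_c(G)$ is the least size of one. For a disconnected graph, $\tau_c$ is summed over the components that have an edge.

If a vertex cover of a connected graph induces several components, then some vertex outside the cover is adjacent to two of them. Adding such vertices one at a time gives the following fact, noted in~\cite{CCFS}.

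\begin{observation}\label{obs}
Let $C$ be a vertex cover of a connected graph $G$ with at least one edge, and let $G[C]$ have $c$ components. Then $C$ is contained in a connected vertex cover of size at most $|C|+c-1$. In particular, $\tau_c(G)\le2\tau(G)-1$.
\end{observation}

The \emph{price of connectivity} (PoC) of a graph with at least one edge is $\tau_c(G)/\tau(G)$; we also call it the \emph{ratio} of $G$. Following Camby, Cardinal, Fiorini and Schaudt~\cite{CCFS}, we say that $G$ is \emph{PoC-near-perfect with threshold $t$} if $\tau_c(H)\le t\,\tau(H)$ for all induced subgraphs $H$ of $G$. The ratio of a graph never exceeds the largest ratio of its components, so only connected $H$ matter.

The main structural results of~\cite{CCFS} list the forbidden induced subgraphs of these classes for $t\le3/2$. Our contribution is to do so on the whole range $1\le t<2$. We also find the exact maximum of $\tau_c$, as a function of $\tau$, among the connected graphs of each class. Apart from standard hardness results for independent sets, the proofs are self-contained.

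Graphs are finite and simple, unless called multigraphs. A graph \emph{contains} $H$ if it has an induced copy of $H$, and it is \emph{$\F$-free} if it contains no member of $\F$. The path and the cycle on $n$ vertices are $P_n$ and $C_n$. We write $A+v$ for $A\cup\{v\}$ and $A-v$ for $A\setminus\{v\}$. We often use that a cutvertex lies in every connected vertex cover.

The price of connectivity goes back to Cardinal and Levy~\cite{CL}, who bounded it in dense graphs. It has since been studied for dominating sets~\cite{CS}, feedback vertex sets~\cite{BHKP} and other cycle transversals~\cite{HJMP}. The closest work after~\cite{CCFS} is that of Camby~\cite{Camby}, who proved that every critical graph (see Section~\ref{sec:critical}) is $C_5$ or bipartite. She also stated computer-assisted conjectures on near-perfect and critical graphs. We recall these as a list of ten forbidden graphs for $t=5/3$ and the assertion that critical graphs are cacti. We did not have the full text at hand to check this wording, and nothing below depends on it. We know of no earlier characterization for any $t\ge5/3$.

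\section{Our results}

This section states the results. Section~\ref{sec:proofs} proves them.

\subsection{PoC-Near-Perfect Graphs}

Let $M$ be a connected loopless multigraph with at least two vertices. We form a graph $M^*$ by subdividing every edge once and attaching one pendant vertex to every vertex of degree $1$ in $M$. Call $M$ \emph{admissible} if every edge that lies on a cycle has an endpoint of degree $2$, where two parallel edges count as a cycle. For $k\ge2$, let
\[
\F_k=\{M^* : M \text{ is admissible and has } k \text{ vertices}\}.
\]
The members of $\F_k$ have at most $3k-1$ vertices (Lemma~\ref{lem:family}), so $\F_k$ is finite.

\begin{theorem}\label{thm:main}
Let $1\le t<2$ and $k=\lfloor 1/(2-t)\rfloor$. For any graph $G$, conditions (i) and (ii) are equivalent.
\begin{enumerate}[(i)]
\item $G$ is PoC-near-perfect with threshold $t$.
\item $G$ is $\F_{k+1}$-free and, if $t<4/3$, also $C_5$-free.
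\end{enumerate}
\end{theorem}

In an admissible multigraph, every edge has multiplicity at most $2$, and only pendant edges of the underlying simple graph can be doubled. Hence
\[
\F_2=\{P_5,C_4\},\qquad \F_3=\{P_7,C_6,\Delta_1,\Delta_2\}.
\]
Here $\Delta_1$ consists of two $4$-cycles sharing one vertex, and $\Delta_2$ consists of a $4$-cycle with a pendant path of three edges. These are the lists of~\cite{CCFS}.

On four vertices, the underlying simple graph of an admissible multigraph is a path, a claw, a triangle with a pendant edge, or a $4$-cycle. Doubling any set of pendant edges gives $3$, $4$, $2$ and $1$ multigraphs, respectively. This yields the first new case.

\begin{corollary}
For $5/3\le t<7/4$, a graph is PoC-near-perfect with threshold $t$ if and only if it contains none of the ten graphs in $\F_4$.
\end{corollary}

\subsection{Connected Graphs}

A connected graph with at least one edge is \emph{tight} if $\tau_c=2\tau-1$. Let $\sigma(G)$ be the largest value of $\tau(H)$ over the tight induced subgraphs $H$ of $G$, with $\sigma(G)=0$ if $G$ has no edge. We will see that $\sigma(G)\le k$ exactly when $G$ is $\F_{k+1}$-free. Theorem~\ref{thm:main} is deduced from the following stronger statement.

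\begin{theorem}\label{thm:bound}
Let $k$ be a positive integer, and let $G$ be a connected graph with at least one edge and $\sigma(G)\le k$.
\begin{enumerate}[(i)]
\item If $k=1$, then $\tau_c(G)=\tau(G)$, unless $G=C_5$.
\item If $k\ge2$, then
\begin{equation}\label{eq:bound}
\tau_c(G)\le 2\tau(G)-\left\lceil\frac{\tau(G)-1}{k-1}\right\rceil,
\end{equation}
unless $k=2$ and $G=C_7$.
\end{enumerate}
Moreover, for all $k\ge2$ and $n\ge2$, some connected graph $G$ with $\sigma(G)\le k$ and $\tau(G)=n$ attains equality in \eqref{eq:bound}.
\end{theorem}

So for $k\ge2$, the largest ratio of a connected $\F_{k+1}$-free graph tends to $2-1/(k-1)$ as $\tau$ grows, which is below the threshold $2-1/k$. Already for $k=2$ this improves on~\cite{CCFS}: for connected $(P_7,C_6,\Delta_1,\Delta_2)$-free graphs other than $C_7$, the bound $\tau_c\le\frac32\tau$ becomes $\tau_c\le\tau+1$.

\subsection{PoC-Critical Graphs}\label{sec:critical}

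A graph with at least one edge is \emph{critical} if its ratio exceeds that of each proper induced subgraph with an edge. It is \emph{strongly critical} if the same holds for all proper subgraphs with an edge. The graph $K_2$ satisfies both conditions vacuously. The graphs $T^*$, where $T$ is a tree, are the \emph{special trees} of~\cite{CCFS}. It is shown there that they are the critical chordal graphs, and the strongly critical graphs with a cutvertex. We remove both restrictions.

\begin{theorem}\label{thm:critical}
Let $G\ne K_2$ be a graph.
\begin{enumerate}[(i)]
\item $G$ is critical if and only if $G=C_5$ or $G\in\F_k$ for some $k\ge2$.
\item $G$ is strongly critical if and only if it is a special tree or an even cycle.
\end{enumerate}
\end{theorem}

For example, the subdivision $K_{2,3}^*$ has $11$ vertices and ratio $9/5$. It is critical, but it is not a cactus.

A \emph{spider} is a graph $K_{1,n}^*$ with $n\ge2$. A \emph{windmill} consists of $4$-cycles that share one vertex and are otherwise disjoint.

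\begin{corollary}\label{cor:classes}
Let $\mathcal G$ be a hereditary class containing $K_2$. The supremum of the PoC over $\mathcal G$ is $4/3$, $2$, or $2-1/k$ for some positive integer $k$. It is less than $2$ if and only if $\mathcal G$ excludes some path, some spider and some windmill.
\end{corollary}

\subsection{Computational Complexity}

For a fixed rational $r\in(1,2)$, deciding whether the ratio of a graph is at most $r$ is $\Theta_2^p$-complete~\cite{CCFS}. The hereditary version behaves differently.

\begin{theorem}\label{thm:complexity}
Let $1\le t<2$ and $k=\lfloor1/(2-t)\rfloor$. Whether an $n$-vertex graph is PoC-near-perfect with threshold $t$ can be decided in time $n^{O(k)}$. If the rational number $t$ is part of the input, the problem is coNP-complete. Unless the Exponential Time Hypothesis fails, it cannot be solved in time $f(k)\,n^{o(k)}$ for any computable function $f$.
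\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Structural results}

\begin{lemma}\label{lem:degree}
Let $G\ne K_2$ be a connected graph in which every minimum vertex cover is independent. Then every vertex of a minimum vertex cover has degree at least $2$.
\end{lemma}
\begin{proof}
Suppose that a vertex $v$ of a minimum vertex cover $C$ has a single neighbor $x$. Then $x\notin C$, and $x$ has another neighbor, which lies in $C$. So $C-v+x$ is a minimum vertex cover that is not independent.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $G$ be a connected graph with at least one edge.
\begin{enumerate}[(a)]
\item Suppose that $G$ is bipartite with sides $S$ and $X$, that all degrees in $S$ are at least $2$, and that all degrees in $X$ are at most $2$. Then $G$ is tight and $\tau(G)=|S|$.
\item Suppose that $G$ is tight and $\tau(G)\ge2$. Then every minimum vertex cover $S$, with $X=V(G)\setminus S$, satisfies the hypothesis of (a).
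\end{enumerate}
\end{lemma}
\begin{proof}
(a) Counting edges gives $|N(A)|\ge|A|$ for all $A\subseteq S$. By Hall's theorem some matching saturates $S$, so $\tau(G)=|S|$. The case $|S|=1$ is clear, so assume $|S|\ge2$.

Let $D$ be a connected vertex cover and let $A=S\setminus D$. Each vertex of $N(A)$ lies in $D$ and has a neighbor in $D$. It therefore has exactly one neighbor in $A$ and exactly one in $S\cap D$. Hence $|N(A)|\ge2|A|$, and the vertices of $N(A)$ are leaves of $G[D]$. Connecting $S\cap D$ takes at least $|S\cap D|-1$ further vertices of $X$. Thus
\[
|D|\ge|S\cap D|+2|A|+|S\cap D|-1=2|S|-1 .
\]

(b) By Observation~\ref{obs}, every minimum vertex cover is independent. So $G$ is bipartite with sides $S$ and $X$, and Lemma~\ref{lem:degree} gives the condition on $S$. If some $x\in X$ had three neighbors, then $G[S+x]$ would have at most $|S|-2$ components. Observation~\ref{obs} would then give $\tau_c(G)\le2|S|-2$.
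\end{proof}

\begin{lemma}\label{lem:family}
Let $k\ge2$.
\begin{enumerate}[(a)]
\item Every graph in $\F_k$ is tight and critical, has $\tau=k$, and has at most $3k-1$ vertices.
\item A graph $G$ is $\F_k$-free if and only if $\sigma(G)<k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M^*\in\F_k$ and $S=V(M)$. By Lemma~\ref{lem:tight}(a), $M^*$ is tight and $\tau(M^*)=k$.

Suppose that a proper connected induced subgraph $H$ has ratio at least $2-1/k$. By Observation~\ref{obs}, $H$ is tight and $\tau(H)=k$. So $S\subseteq V(H)$, and $S$ is a minimum vertex cover of $H$. Take a vertex $x$ of $M^*$ outside $H$. As $H$ is connected, $x$ does not subdivide a bridge of $M$. Hence $x$ is adjacent to a vertex of $S$ of degree $2$ in $M^*$. That vertex has degree at most $1$ in $H$, contrary to Lemma~\ref{lem:tight}(b). So $M^*$ is critical.

Now take $S$, the $k-1$ vertices subdividing a spanning tree of $M$, and one more neighbor of each leaf of that tree. These at most $3k-1$ vertices induce a tight graph with $\tau=k$. By criticality, this graph is all of $M^*$.

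(b) If $G$ contains a member of $\F_k$, then $\sigma(G)\ge k$ by (a). Conversely, let $H$ be a smallest tight induced subgraph of $G$ with $\tau(H)\ge k$, and let $S,X$ be as in Lemma~\ref{lem:tight}(b). View the vertices of degree $2$ in $X$ as the edges of a connected multigraph $M$ on $S$. By the choice of $H$, none of the following deletions is possible, since each preserves the hypothesis of Lemma~\ref{lem:tight}(a):
\begin{itemize}
\item when $|S|>k$, deleting a non-cutvertex of $M$ together with its pendant neighbors in $H$;
\item deleting a pendant vertex whose neighbor has degree at least $3$ in $H$;
\item deleting a vertex that subdivides an edge on a cycle of $M$ whose two ends have degree at least $3$.
\end{itemize}
It follows that $|S|=k$, that $H=M^*$, and that $M$ is admissible.
\end{proof}

\subsection{Connected graphs}

We prove Theorem~\ref{thm:bound} in three parts: the case $k\ge3$, the cases $k\le2$, and the extremal examples.

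\subsubsection{The case $k\ge3$}

The following lemma is the core of the argument.

\begin{lemma}\label{lem:bipartite}
Let $k\ge2$. Let $G$ be a connected bipartite graph with sides $C\neq\emptyset$ and $I$, such that $\sigma(G)\le k$ and all degrees in $C$ are at least $2$. Then there is a set $J\subseteq I$ such that $G[C\cup J]$ is connected and
\[
|J|\le|C|-\frac{|C|-1}{k-1}.
\]
\end{lemma}
\begin{proof}
For a nonempty set $A\subseteq C$, let $G_A=G[A\cup N(A)]$. Call $A$ \emph{linked} if $G_A$ is connected. A \emph{connector} of a linked set $A$ is a set $J\subseteq N(A)$ with $G[A\cup J]$ connected. Let $\lambda(A)$ be the least size of a connector, and put
\[
\psi(A)=(k-1)\lambda(A)-(k-2)|A| .
\]
The lemma says that $\psi(C)\le1$. Take a counterexample with the fewest vertices, so that $\psi(C)\ge2$. For every linked proper subset $A$ of $C$, the graph $G_A$ satisfies the hypothesis, and so $\psi(A)\le1$.

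Observation~\ref{obs} gives $\lambda(C)\le|C|-1$, hence $\psi(C)\le|C|-k+1$ and $|C|>k$. Since $\sigma(G)\le k$, Lemma~\ref{lem:tight}(a) shows that some vertex of $I$ has degree at least $3$.

\medskip\noindent\textbf{Step 1: splitting $C$.}
Consider a vertex $x\in I$ of degree at least $3$ and two distinct neighbors $u,v$ of $x$. Let $K$ be the set of vertices of $C$ in the component of $G-\{u,v\}$ that contains $x$. Choose $x,u,v$ so that $|K|$ is maximum, and let $A=C\setminus K$.

The set $K$ is linked and contains a neighbor of $x$. Every vertex of $N(K)$ has all its neighbors in $K\cup\{u,v\}$. The set $A$ is linked as well, because $x$ joins $u$ to $v$ and every other component of $G-\{u,v\}$ contains a neighbor of $u$ or $v$.

No neighbor $y$ of $u$ has two further neighbors $a,b\in A-u$. Otherwise the component of $G-\{a,b\}$ containing $y$ would contain $u$, $x$ and all of $K$, and the choice $y,a,b$ would be better.

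It follows that $A$ has a minimum connector $J_A$ with $x\in J_A$. Indeed, let $J$ be a minimum connector avoiding $x$, and let $u,y,a,\dots,v$ be a path in $G[A\cup J]$, where possibly $a=v$. The only neighbors of $y$ in $A$ are $u$ and $a$, so $J-y+x$ is again a connector.

As $x$ has a neighbor in $K$, the union of $J_A$ and a connector of $K$ is a connector of $C$. Hence $\lambda(C)\le\lambda(A)+\lambda(K)$ and $2\le\psi(C)\le\psi(A)+\psi(K)$. We conclude that
\begin{equation}\label{eq:split}
\psi(A)=\psi(K)=1\qquad\text{and}\qquad\lambda(C)=\lambda(A)+\lambda(K).
\end{equation}

\medskip\noindent\textbf{Step 2: adding a vertex to $K$.}
The set $K+u$ is a linked proper subset of $C$. If $\lambda(K+u)>\lambda(K)$, then $\psi(K+u)\ge\psi(K)+1=2$, which is impossible. So $K+u$ has a connector $J_u$ of size at most $\lambda(K)$.

No connector $J$ of $K+u$ of size at most $\lambda(K)$ contains a neighbor of $v$. Otherwise $G[K\cup\{u,v\}\cup J]$ would be connected. Since $u$ and $v$ are the only neighbors of $x$ in $A$, the set $J\cup(J_A-x)$ would then be a connector of $C$, contradicting \eqref{eq:split}. By symmetry, $K+v$ has a connector $J_v$ that contains no neighbor of $u$.

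Let $y\in J_u$ be a neighbor of $u$. If every neighbor of $y$ in $K+u$ were adjacent to $x$, then $J_u-y+x$ would be a connector of $K+u$ containing a neighbor of $v$. So $y$ has a neighbor $c\in K$ that is not adjacent to $x$. Finally, choose $y',z\in J_v$, possibly equal, with $y'$ adjacent to $v$ and $z$ adjacent to $c$. Note that $y$ is not adjacent to $v$, and that $y'$ and $z$ are not adjacent to $u$.

\medskip\noindent\textbf{Step 3: adding a vertex to $A$.}
Let $G'$ be obtained from $G_{A+c}$ by deleting all vertices adjacent to each of $u$, $v$ and $c$. The deleted vertices have no neighbor in $A\setminus\{u,v\}$, and none of $x,y,y',z$ is deleted. Hence $G'$ is connected. In $G'$, the vertex $u$ has the two neighbors $x,y$, the vertex $v$ has the two neighbors $x,y'$, and the vertex $c$ has the two neighbors $y,z$. The other vertices of $A$ keep all their neighbors. So $G'$, with side $A+c$, satisfies the hypothesis of the lemma. It is smaller than $G$, since it misses the neighbors of $x$ in $K$.

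Let $J'$ be any connector of $A+c$ in $G'$, and let $L$ be the set of neighbors of $c$ in $J'$. Then $L\neq\emptyset$. Each vertex of $L$ has at most one neighbor in $A$, and that neighbor is $u$ or $v$. If only one of $u,v$ has a neighbor in $L$, then $J'\setminus L$ is a connector of $A$. If both do, then $|L|\ge2$ and $(J'\setminus L)+x$ is a connector of $A$. In either case $|J'|\ge\lambda(A)+1$.

Thus, computed in $G'$, the value of $\psi$ on $A+c$ is at least $\psi(A)+1=2$. This contradicts the minimality of $G$.
\end{proof}

We now reduce the general case to Lemma~\ref{lem:bipartite}. The treatment of bridges in Claim~3 adapts a lemma of~\cite{CCFS}. Claims~2 and~3 together play the role that Camby's bipartiteness theorem~\cite{Camby} plays for the ratio.

\begin{proof}[Proof of \eqref{eq:bound} for $k\ge3$]
Put $\varphi(H)=(k-1)\tau_c(H)-(2k-3)\tau(H)$. Then \eqref{eq:bound} says that $\varphi(G)\le1$. Let $G$ be a counterexample with the fewest vertices. Thus $\varphi(G)\ge2$, and $\varphi(H)\le1$ for every proper connected induced subgraph $H$. By Observation~\ref{obs}, every connected graph $H$ with an edge satisfies
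\begin{equation}\label{eq:small}
\tau(H)\ge\varphi(H)+k-1\ge\varphi(H)+2 .
\end{equation}

Let $C$ be any minimum vertex cover of $G$. For $u\in C$ and a component $K$ of $G-u$, let $G(u,K)$ be obtained from $G$ by deleting all vertices of $K$ except one neighbor of $u$. In this connected graph, $K$ has been replaced by a pendant vertex at $u$. Since $u$ lies in a minimum vertex cover,
\[
\tau(G)=\tau(G(u,K))+\tau(K).
\]
Also, $G(u,K)$ has a minimum connected vertex cover $D(u,K)$ that contains $u$ and not this pendant vertex.

\medskip\noindent\textbf{Claim 1.} \emph{If $K$ has at least four vertices, then $\varphi(G(u,K))\le0$.}

Suppose that $\varphi(G(u,K))=1$, and let $R=V(G)\setminus V(K)$. By \eqref{eq:small}, $R\ne\{u\}$.

Assume first that there are $w,w',w''$ in $K$ such that $u,w,w',w''$, in this order, form an induced path or an induced $4$-cycle. Let $G'=G[R\cup\{w,w',w''\}]$, a proper connected induced subgraph of $G$. Adding $w'$ to a minimum vertex cover of $G(u,K)$ containing $u$ shows that $\tau(G')\le\tau(G(u,K))+1$. A connected vertex cover of $G'$ contains the cutvertex $u$ and at least two of $w,w',w''$, and its part in $R$ is a connected vertex cover of $G(u,K)$. So $\tau_c(G')\ge\tau_c(G(u,K))+2$. Hence $\varphi(G')\ge2$, a contradiction.

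So there are no such vertices. Then every vertex $w'$ of $K$ that is not adjacent to $u$ has a common neighbor $w$ with $u$, and every other neighbor of $w'$ is adjacent to $w$. Let $C_K$ be a minimum vertex cover of $K$ with as few non-neighbors of $u$ as possible. If $w'\in C_K$ is a non-neighbor of $u$, then the corresponding $w$ is in $C_K$, since otherwise $C_K-w'+w$ would be a better choice. Hence $C_K\cup D(u,K)$ is a connected vertex cover of $G$. This gives $\varphi(G)\le\varphi(G(u,K))-(k-2)\tau(K)\le1$, again a contradiction.

\medskip\noindent\textbf{Claim 2.} \emph{If $K$ has an edge, then no minimum connected vertex cover of $K$ contains a neighbor of $u$.}

Otherwise the union of such a cover with $D(u,K)$ is a connected vertex cover of $G$. Then $2\le\varphi(G)\le\varphi(K)+\varphi(G(u,K))$, so both terms equal $1$. By \eqref{eq:small}, $\tau(K)\ge3$, so $K$ has at least four vertices. This contradicts Claim~1.

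\medskip\noindent\textbf{Claim 3.} \emph{$C$ is independent.}

Suppose that $u,v\in C$ are adjacent. Let $K$ be the component of $G-u$ containing $v$, and let $K'$ be the component of $G-v$ containing $u$. Since $C$ is minimum, both have an edge. By Claim~2, $v$ is not a cutvertex of $K$. So $A=K-v$ is the only component of $G-\{u,v\}$ containing a neighbor of $v$. Likewise, $B=K'-u$ is the only one containing a neighbor of $u$. As $G$ is connected, there are no other components.

If $A=B$, then $\tau(A)=\tau(G)-2$, which is positive by \eqref{eq:small}. Adding $u$ and $v$ to a minimum connected vertex cover of $A$ gives a vertex cover of $G$ with at most two components. So $\tau_c(G)\le\tau_c(A)+3$ by Observation~\ref{obs}. Hence $\varphi(G)\le\varphi(A)+3-k\le1$, a contradiction.

If $A\ne B$, then $uv$ is a bridge. The graphs $G(u,K)$ and $G(v,K')$ have vertex cover numbers $\tau(B)+1$ and $\tau(A)+1$, whose sum is $\tau(G)$. The set $D(u,K)\cup D(v,K')$ is a connected vertex cover of $G$. As before, this forces $\varphi(G(u,K))=\varphi(G(v,K'))=1$. By \eqref{eq:small}, $\tau(A)\ge2$, so $K$ has at least four vertices. This contradicts Claim~1 and proves Claim~3.

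\medskip
Every minimum vertex cover of $G$ is therefore independent. By Lemma~\ref{lem:degree}, the graph $G$ with side $C$ satisfies the hypothesis of Lemma~\ref{lem:bipartite}. The resulting connected vertex cover $C\cup J$ shows that $\varphi(G)\le1$, a final contradiction.
\end{proof}

\subsubsection{The cases $k=1$ and $k=2$}

Here we refine the method of~\cite{CCFS}, which works with a minimum vertex cover having few components and examines the short odd cycles through them.

Let $C$ be a minimum vertex cover of $G$ for which $G[C]$ has the fewest components, and let $I=V(G)\setminus C$. In this subsection, a \emph{component} is a component of $G[C]$. A vertex of $I$ \emph{sees} a component if it has a neighbor in it. Given an induced cycle $Z$ and $a\in Z$, a \emph{twin} of $a$ is a vertex outside $Z$ whose neighbors on $Z$ are exactly $a$ and the two neighbors of $a$.

\begin{lemma}\label{lem:tail}
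If $x\in I$ sees a component $S$ and at least one other component, then there is an induced path $x,s,p$ with $s\in S$ and $p\in S\cup I$.
\end{lemma}
\begin{proof}
If $x$ is not adjacent to all of $S$, take an edge $sp$ of $G[S]$ with $s$ adjacent to $x$ and $p$ not. Otherwise take any $s\in S$. It has a neighbor $p\in I-x$, or else $C-s+x$ would be a minimum vertex cover with fewer components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}(i)]
The graph $G$ is $(P_5,C_4)$-free. Suppose that $\tau_c(G)>\tau(G)$. Then some $x\in I$ sees two components $S_1,S_2$. Let $x,s_1,p_1$ and $x,s_2,p_2$ be the paths given by Lemma~\ref{lem:tail}. Since there is no induced $C_4$, neither $p_1s_2$ nor $p_2s_1$ is an edge; in particular $p_1\neq p_2$. Since there is no induced $P_5$, $p_1p_2$ is an edge. So $Z=xs_1p_1p_2s_2$ is an induced $5$-cycle, and by symmetry we may assume $p_1\in S_1$ and $p_2\in I$.

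Let $w\notin Z$ have a neighbor on $Z$. These neighbors do not all lie among two consecutive vertices, as that gives a $P_5$. If $w$ is adjacent to both neighbors of a vertex on $Z$, then it is adjacent to that vertex, as otherwise we get a $C_4$. Hence $w$ is a twin or is adjacent to all of $Z$. In particular $w$ is adjacent to $x$ or $p_2$, so $w\in C$. It cannot have neighbors in both $S_1$ and $S_2$, so it is a twin of some $a\in\{s_1,p_1,s_2\}$.

If $G\ne Z$, fix such $w$ and $a$. Choose $b\in\{s_1,p_1,s_2\}-a$ not adjacent to $a$. The only neighbors of $a$ and $b$ in $I$ are among $x,p_2$, so $C'=(C\cup\{x,p_2\})\setminus\{a,b\}$ is a minimum vertex cover. The set $Z-a-b+w$ induces a path containing $x$ and $p_2$. Every vertex of $(S_1\cup S_2)\setminus Z$ is joined within that set to a twin, and every twin is adjacent to $x$ or $p_2$. So $C'$ has fewer components than $C$, a contradiction. Therefore $G=C_5$.
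\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}(ii) for $k=2$]
The graph $G$ is $(P_7,C_6,\Delta_1,\Delta_2)$-free. We suppose that $\tau_c(G)\ge\tau(G)+2$ and show that $G=C_7$. There are at least two components, and no vertex sees all of them.

\medskip\noindent\textbf{Step 1: any two components are seen by a common vertex.}
Otherwise, since $G$ is connected, there are components $S_1,S_2,S_3$ such that no vertex sees both $S_1$ and $S_3$, some $x$ sees $S_1$ and $S_2$, and some $y$ sees $S_2$ and $S_3$. Choose $x$, $y$ and a path $x,q_1,\dots,q_\ell,y$ with interior in $S_2$ so that $\ell$ is minimum. Lemma~\ref{lem:tail}, applied to $x,S_1$ and to $y,S_3$, extends this to a path
\[
p_1,s_1,x,q_1,\dots,q_\ell,y,s_3,p_3 .
\]
Each $p_i$ lies in $S_i$ or sees $S_i$. By the choice of $S_1,S_3$ and the minimality of $\ell$, the only possible chords are $p_1q_1$ and $p_3q_\ell$. So the first seven vertices induce $P_7$, $\Delta_1$ or $\Delta_2$, a contradiction.

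\medskip\noindent\textbf{Step 2: an induced $7$-cycle.}
Let $\{S_1,\dots,S_m\}$ be a minimal family of components not all seen by one vertex. By Step~1, $m\ge3$. Let $z_i\in I$ see every member of the family except $S_i$. Join $z_2$ to $z_3$ through $S_1$, $z_1$ to $z_3$ through $S_2$, and $z_1$ to $z_2$ through $S_3$, each time by a shortest such path. This gives an induced cycle $Z$ of length at least $6$, hence of length exactly $7$. After renumbering, $Z=v_1v_2\cdots v_7$ with
\[
v_1\in S_1,\quad v_3\in S_2,\quad v_5,v_6\in S_3,\quad v_2=z_3,\quad v_4=z_1,\quad v_7=z_2 .
\]

Let $w\notin Z$ have a nonempty set $N$ of neighbors on $Z$. With indices modulo $7$:
\begin{itemize}
\item $N$ is not contained in any $\{v_i,v_{i+1}\}$, since $G$ is $P_7$-free;
\item $N$ is not of the form $\{v_i,v_{i+2}\}$, since $G$ is $\Delta_2$-free;
\item if $v_i,v_{i+4}\in N$, then $N$ meets $\{v_{i+1},v_{i+2},v_{i+3}\}$, since $G$ is $C_6$-free.
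\end{itemize}
These three rules determine $N$ as follows.
\begin{enumerate}[(a)]
\item If $w\in I$, then $N\subseteq\{v_1,v_3,v_5,v_6\}$. The rules force $N$ to contain $v_1$, $v_3$, and at least one of $v_5,v_6$.
\item If $w\in S_1\cup S_2\cup S_3$, then $N$ is contained in $\{v_7,v_1,v_2\}$, $\{v_2,v_3,v_4\}$ or $\{v_4,v_5,v_6,v_7\}$. The rules force $w$ to be a twin of $v_1$, $v_3$, $v_5$ or $v_6$.
\item If $w$ lies in another component, then $N\subseteq\{v_2,v_4,v_7\}$. The rules force equality.
\end{enumerate}
If $w$ is a twin of $v_i$, then every neighbor $w'\notin Z$ of $w$ has a neighbor on $Z$, since otherwise $w',w,v_{i+1},\dots,v_{i+5}$ is an induced $P_7$. Hence every vertex of $(S_1\cup S_2\cup S_3)\setminus Z$ is a twin. It also follows that (a) applies to every vertex of $I\setminus Z$ that sees one of $S_1,S_2,S_3$.

\medskip\noindent\textbf{Step 3: $G=Z$.}
Suppose that $m\ge4$. By (a), $z_4$ is adjacent to $v_1$ and $v_3$. Some $w\in S_4$ is adjacent to $z_3=v_2$, and by (c) also to $v_4$ and $v_7$. Then $z_4v_1v_7wv_4v_3$ is an induced $C_6$. So $m=3$.

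By (a), no vertex of $I\setminus Z$ sees any of $S_1,S_2,S_3$. By Step~1 and (c), every other component contains a vertex adjacent to $v_2$, $v_4$ and $v_7$.

If $G\ne Z$, there is a vertex $w$ as in (b) or (c). In case (b), let $w$ be a twin of $a$, and choose $b\in\{v_1,v_3\}-a$. In case (c), let $a=v_1$ and $b=v_3$. In both cases $a$ and $b$ are nonadjacent vertices of $C$, and $Z-a-b+w$ induces a connected graph. The set
\[
D=(C\cup\{v_2,v_4,v_7\})\setminus\{a,b\}
\]
is a vertex cover of size $\tau(G)+1$. It is connected, because every twin is adjacent to one of $v_2,v_4,v_7$ and every component other than $S_1,S_2,S_3$ contains a neighbor of $v_2$. This contradiction shows that $G=C_7$.
\end{proof}

\subsubsection{The extremal graphs}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:bound}]
Let $r=\lceil(n-1)/(k-1)\rceil$, so that $0\le n-1-r\le r(k-2)$. Start with a clique $Q$ of size $r$, and attach a pendant vertex to each of its vertices. Add $n-r$ disjoint copies of $P_3$, called \emph{legs}. Join the first vertex of one leg to all of $Q$. Join the first vertex of each other leg to a single vertex of $Q$, using each vertex of $Q$ at most $k-2$ times. Call the result $G$.

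The pendant edges form a matching of size $n$, and their inner ends form a vertex cover. So $\tau(G)=n$. The cutvertices are the vertices of $Q$ and the first two vertices of each leg, and they form a connected vertex cover. So $\tau_c(G)=2n-r$.

Let $H$ be a tight induced subgraph with $\tau(H)\ge2$, and let $S,X$ be as in Lemma~\ref{lem:tight}(b). Being bipartite, $H$ contains at most two vertices of $Q$. If it contains at most one, then it lies within one vertex of $Q$, its pendant neighbor, and the at most $k-1$ legs joined to it. Then $\tau(H)\le k$.

Suppose that $H$ contains two vertices of $Q$, say $c\in S$ and $c'\in X$. Then $H$ avoids the leg joined to all of $Q$. No vertex of degree $1$ lies in $S$, and $c'$ has degree at most $2$ in $H$. So $S$ consists of $c$, at most $k-2$ middle vertices of legs joined to $c$, and at most one further neighbor of $c'$. Again $\tau(H)\le k$. Thus $\sigma(G)\le k$.
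\end{proof}

\subsection{PoC-Near-Perfect graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $2-1/k\le t<2-1/(k+1)$. The members of $\F_{k+1}$ have ratio $2-1/(k+1)$, and $C_5$ has ratio $4/3$. So (i) implies (ii).

Assume (ii), and let $H$ be a connected induced subgraph of $G$ with an edge. By Lemma~\ref{lem:family}(b), $\sigma(H)\le k$. If $k=1$, then Theorem~\ref{thm:bound}(i) shows that $H$ has ratio $1$, or that $H=C_5$, in which case $t\ge4/3$.

Let $k\ge2$. If $\tau(H)\le k$, the ratio of $H$ is at most $2-1/k$ by Observation~\ref{obs}. If $H=C_7$, the ratio is $3/2\le t$. In all other cases, \eqref{eq:bound} holds and $(\tau(H)-1)/(k-1)>\tau(H)/k$, so the ratio is less than $2-1/k$.
\end{proof}

\subsection{PoC-Critical graphs}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
(i) The members of $\F_k$ are critical by Lemma~\ref{lem:family}(a). So is $C_5$, whose proper induced subgraphs have ratio $1$. Conversely, let $G\ne K_2$ be critical, and let $t$ be the largest ratio of a proper induced subgraph. Then $G$ is not PoC-near-perfect with threshold $t$. By Theorem~\ref{thm:main}, it contains a graph of ratio greater than $t$ that is $C_5$ or lies in some $\F_k$. By the choice of $t$, this graph is $G$ itself.

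(ii) Every connected subgraph of a tree is induced, so special trees are strongly critical by (i). The only proper connected subgraph of $C_{2k}$ that is not induced is $P_{2k}$, whose ratio is $2-2/k$. So even cycles are strongly critical too.

Conversely, a strongly critical graph $G\ne K_2$ is critical. It is not $C_5$, which has $P_5$ as a subgraph. So $G=M^*$ with $M$ admissible. If $M$ is neither a tree nor a cycle, then some edge $e$ on a cycle of $M$ has an end $v$ of degree at least $3$. Delete from $G$ the edge between $v$ and the vertex subdividing $e$. By Lemma~\ref{lem:tight}(a), the ratio does not change, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Every graph with an edge contains a critical graph of at least the same ratio. So the first assertion follows from Theorem~\ref{thm:critical}. Large odd paths, spiders and windmills belong to $\F_k$ with $k$ large. Hence the supremum is $2$ if $\mathcal G$ contains all paths, all spiders or all windmills.

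Conversely, if the supremum is $2$, then $\mathcal G$ contains graphs $M^*\in\F_k$ with $k$ arbitrarily large. A large connected multigraph $M$ has a long path or a vertex with many distinct neighbors. A long path in $M$ gives a long induced path in $M^*$.

Suppose that $c$ has distinct neighbors $v_1,\dots,v_n$ in $M$. In $M^*$, let $x_i$ be a common neighbor of $c$ and $v_i$, and let $p_i\ne x_i$ be another neighbor of $v_i$. The indices for which $p_i$ is adjacent to $c$ give an induced windmill. On the remaining indices, draw an arc from $i$ to $j\neq i$ when $p_i$ is adjacent to $v_j$. All outdegrees are at most $1$, so a third of these indices form an independent set, and they give an induced spider. If $n$ is large, so is the windmill or the spider. Since $\mathcal G$ is hereditary, it contains all graphs of one of the three types.
\end{proof}

\subsection{Complexity result}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
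By Theorem~\ref{thm:main} and Lemma~\ref{lem:family}, a graph fails to be near-perfect if and only if it has an induced subgraph satisfying the hypothesis of Lemma~\ref{lem:tight}(a) with $|S|\ge k+1$, or $t<4/3$ and it contains $C_5$. Such a witness can be checked in polynomial time, and can be chosen with at most $3k+2$ vertices. This gives the algorithm and membership in coNP.

For the lower bounds, let $F$ be a graph and $k\ge2$. Build $G$ from $F$ by adding a vertex $c$ adjacent to all of $V(F)$, and by attaching a path $x,v_x,p_x$ with two new vertices to each $x\in V(F)$. We claim that $\sigma(G)\ge k+1$ if and only if $F$ has an independent set of size $k$.

Such an independent set, together with its attached paths and $c$, induces a spider with $\tau=k+1$. Conversely, take a tight induced subgraph $H$ with $\tau(H)\ge k+1$, and let $S,X$ be as in Lemma~\ref{lem:tight}(b). Since $H$ is connected, at least $k$ vertices of $X$ have degree $2$ in $H$. None of them is a vertex $p_x$. None is a vertex $v_x$, since $p_x$ would then lie in $S$ and have degree $1$. As they are pairwise nonadjacent and $k\ge2$, none is $c$. So they form an independent set of $F$.

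Thus $G$ is PoC-near-perfect with threshold $2-1/k$ if and only if $F$ has no independent set of size $k$. Deciding whether such a set exists is NP-complete~\cite{Karp}. Under the Exponential Time Hypothesis, it cannot be done in time $f(k)\,n^{o(k)}$ for any computable $f$~\cite{CHKX}. This completes the proof.
\end{proof}

\end{document}
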